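\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=1.05in]{geometry}

\numberwithin{equation}{section}
\newtheorem{mythm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prp]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\wI}{\widetilde{\mathcal I}}
\newcommand{\wC}{\widetilde{\mathcal C}}
\newcommand{\wS}{\widetilde{\oplus}}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fI}{\mathfrak i}
\newcommand{\fJ}{\mathfrak j}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\w}{\wedge}
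\newcommand{\bt}{\boxtimes}
\newcommand{\wt}{\widetilde}
\newcommand{\lra}{\longrightarrow}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\newcommand{\hd}[1]{\textbf{\emph{#1.}}}

\begin{document}

\title{The Determinant Line Bundle for Fredholm Operators:\\
A Construction via Exterior Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Zinger's theorem on the existence of a compatible
system of determinant line bundles for Fredholm operators between Banach spaces.
The determinant line of $D\colon X\to Y$ is realized as the space of $\La X$-linear maps
$\La Y\to\La X$ of degree $\ind D$.
The isomorphisms for compositions, direct sums, and exact triples then become composition,
tensor product, and passage to the associated graded map,
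and the topology is that of convergence of matrix coefficients.
\end{abstract}

{\setlength{\parskip}{0pt}\tableofcontents}

\section{Introduction}
\label{intro_sec}

For a Fredholm operator $D\colon X\to Y$ between real Banach spaces,
we write $\ka(D)$ for the kernel and $\fc(D)$ for the cokernel.
The \textsf{determinant line} of~$D$, which goes back to Quillen~\cite{Quillen}, is
$$\la(D)=\La^{\mathrm{top}}\ka(D)\otimes\big(\La^{\mathrm{top}}\fc(D)\big)^*.$$
The kernel and cokernel jump as $D$ moves through the space $\cF(X,Y)$ of Fredholm operators,
but the union ${\det}_{X,Y}$ of these lines can still be made into a line bundle.
To orient moduli spaces, one also needs continuous isomorphisms for
exact triples, direct sums, and compositions of operators, subject to a list of identities.
Zinger \cite[Theorem~1]{Z} proved that all these requirements can be met at once.
We give a new proof of his theorem, restated below as Theorem~\ref{main_thm}.
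We follow the updated arXiv version of~\cite{Z},
which adds quasi-isomorphisms and complex orientations to the published statement.

The proof in~\cite{Z} starts from a formula with a carefully chosen sign.
Two identities for compositions are verified by long computations with compatible bases
\cite[Propositions~4.8, 4.10]{Z}.
They are then used to show that local trivializations obtained by stabilization
overlap continuously \cite[Proposition~5.3]{Z}.
A second route, described in \cite[Section~3.2]{Z}, starts from
the Knudsen--Mumford determinant of complexes~\cite{KM};
it still involves stabilization, and the composition identities are deduced from
several $3\times3$ diagrams of operators.
For Hilbert spaces, Abbondandolo and Majer~\cite{AM} lift composition to the determinant bundle
and prove that the lift is associative, Kaad and Nest~\cite{KN} treat holomorphic families of
Fredholm complexes by means of perturbation isomorphisms,
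and Upmeier \cite[Section~3.2]{Up} gives an account based on graded lines.
The conventions of~\cite{Z} are extended to Fredholm complexes in \cite[Appendix~A]{Parker}.

Our starting point is that $\la(D)$ is canonically the space of linear maps
$F\colon\La Y\to\La X$ of degree $\ind D$ such that
\begin{equation}\label{proj_e}
F(\om\w D\xi)=F(\om)\w\xi \qquad\forall~\om\in\La Y,~\xi\in\La X.
\end{equation}
This description mentions neither $\ka(D)$ nor $\fc(D)$.
It places all fibers of ${\det}_{X,Y}$ in one vector space,
so the topology can be defined globally and there are no overlap maps to compare.
Maps satisfying~\eqref{proj_e} can be composed and tensored, and the required identities become
the usual rules for these operations.
The only sign we put in is the Koszul sign in the tensor product of graded maps.
From Fredholm theory and linear algebra we use just the additivity of the index,
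the Snake Lemma, and the Hahn--Banach and Open Mapping Theorems.

The maps~$F$ have been studied before in other forms.
For finite-dimensional $X$ and~$Y$, they are, up to conventions, the operators which
Neretin's fundamental representation of the category of linear relations \cite[Section~1]{Ner}
assigns, up to a scalar, to the relation inverse to~$D$.
Their matrix coefficients generalize Fredholm's minors and are a version of the
\textsf{determinant systems} of Sikorski~\cite{Sik} and Buraczewski~\cite{Bur1};
determinant systems of composites are computed in \cite{Bur2,Cie}.
Condition~\eqref{proj_e} is modeled on the projection formula for Gysin maps, and
the bordered operator in Section~\ref{topol_sec} is the standard one of a Grushin problem~\cite{SZ}.
What we add is the treatment of exact triples by leading terms (Proposition~\ref{gr_prp})
and the resulting proof of Theorem~\ref{main_thm}.

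Section~\ref{summ_sec} states the theorem.
Section~\ref{concept_sec} illustrates the construction and compares its output with~\cite{Z};
it is not used later.
The proof occupies Sections~\ref{alg_sec} and~\ref{topol_sec}.
The dualization isomorphisms and the classification of systems in~\cite{Z}
are separate from Theorem~\ref{main_thm}, and we do not revisit them.

\section{The determinant line bundle}
\label{summ_sec}

\subsection{Notation and terminology}

We work over~$\R$.
The exterior algebra $\La V$ is always the algebraic one, with no completion.
A linear map $V\to W$ and the algebra homomorphism $\La V\to\La W$ it induces
are denoted by the same letter.
The degree of a homogeneous element or map is written~$|\cdot|$.
If $V$ has finite dimension $\fd(V)$, let $\la(V)=\La^{\fd(V)}V$.
Thus,
$$\la(D)=\la(\ka(D))\otimes\la(\fc(D))^*=\Hom\big(\la(\fc(D)),\la(\ka(D))\big),$$
and $x\otimes y^*$ denotes the element sending the generator $y$ to~$x$.
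The symmetry of these lines is
$$R\colon\la(D')\otimes\la(D'')\lra\la(D'')\otimes\la(D'),\qquad
R(\sigma'\otimes\sigma'')=(-1)^{(\ind D')(\ind D'')}\sigma''\otimes\sigma'.$$

\hd{Morphisms}
A \textsf{homomorphism} $(\phi,\psi)\colon D\to\wt D$ of Fredholm operators is
a pair of bounded linear maps with $\wt D\phi=\psi D$.
It is a \textsf{quasi-isomorphism} if it is bijective on kernels and on cokernels,
in which case it induces
$$\wI_{\phi,\psi}\colon\la(D)\lra\la(\wt D),\qquad x\otimes y^*\longmapsto\phi x\otimes(\psi y)^*.$$

\hd{Exact Triples}
An \textsf{exact triple} $\ft$ is a commutative diagram of Banach spaces and bounded linear maps
\begin{equation}\label{triple_e}\begin{split}
\xymatrix{0\ar[r]& X'\ar[d]^{D'}\ar[r]^{\fI_X}& X\ar[d]^D\ar[r]^{\fJ_X}& X''\ar[d]^{D''}\ar[r]&0\\
0\ar[r]& Y'\ar[r]^{\fI_Y}& Y\ar[r]^{\fJ_Y}& Y''\ar[r]&0}
\end{split}\end{equation}
whose rows are exact and whose columns are Fredholm.
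The rows need not have bounded splittings.
We often drop the subscripts on $\fI$ and~$\fJ$.
The triples on six given spaces form a space~$\cT$, topologized by the norms of the seven maps.
A \textsf{quasi-isomorphism of triples} $\ft\to\wt\ft$ consists of quasi-isomorphisms
$(\phi',\psi')$, $(\phi,\psi)$, $(\phi'',\psi'')$ of the three columns that commute with the rows.

\hd{Direct Sums}
The \textsf{direct sum triple} of $D'$ and $D''$ has $D=D'\oplus D''$,
with $\fI$ the inclusion of the first summand and $\fJ$ the projection to the second.
For a Banach space~$Z$, the projection $D\oplus\id_Z\to D$ and
the inclusion $D\to D\oplus\id_Z$ are quasi-isomorphisms. They give the same identification
\begin{equation}\label{addid_e}
\la(D\oplus\id_Z)=\la(D).
\end{equation}

\hd{Compositions}
The \textsf{composition triple} of $D_1\colon X_1\to X_2$ and $D_2\colon X_2\to X_3$ has
$D'=D_1$, $D=D_2D_1\oplus\id_{X_2}$, $D''=D_2$, and
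\begin{equation}\label{comptriple_e}
\begin{aligned}
\fI_X(x_1)&=(x_1,D_1x_1),&\qquad \fJ_X(x_1,x_2)&=D_1x_1-x_2,\\
\fI_Y(x_2)&=(D_2x_2,x_2),&\qquad \fJ_Y(x_3,x_2)&=x_3-D_2x_2.
\end{aligned}
\end{equation}
Triples $\ft_1$ and $\ft_2$, with columns $D_1',D_1,D_1''$ and $D_2',D_2,D_2''$,
are \textsf{composable} if the bottom row of $\ft_1$ is the top row of~$\ft_2$.
Composing the columns then gives a triple~$\ft_2\ft_1$.

\hd{Complex Orientations}
Suppose $X$ and $Y$ carry complex structures and $D$ is $\C$-linear.
The \textsf{complex orientation} of $\la(D)$ is that of $x\otimes y^*$, where
$x$ and $y$ are positive for the complex orientations of $\ka(D)$ and~$\fc(D)$.

\subsection{Properties}
\label{prop_subs}

The first three properties concern the topologies on the bundles ${\det}_{X,Y}\to\cF(X,Y)$.

\begin{quote}
\hd{Naturality I}
For isomorphisms $\phi\colon X\to\wt X$ and $\psi\colon Y\to\wt Y$ of Banach spaces,
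the maps $\wI_{\phi,\psi}\colon\la(D)\to\la(\psi D\phi^{-1})$ form a continuous map
${\det}_{X,Y}\to{\det}_{\wt X,\wt Y}$.

\hd{Complex Orientations}
The complex orientations vary continuously over the subspace of $\C$-linear operators.

\hd{Normalization I}
Over the surjective operators, ${\det}_{X,Y}$ has the topology of the top exterior power of
the vector bundle of kernels.
\end{quote}

The others concern a family of isomorphisms
$\Psi_{\ft}\colon\la(D')\otimes\la(D'')\to\la(D)$, one for each exact triple.
The direct sum triple and, via~\eqref{addid_e}, the composition triple give the special cases
$$\wS\colon\la(D')\otimes\la(D'')\lra\la(D'\oplus D''),\qquad
\wC\colon\la(D_1)\otimes\la(D_2)\lra\la(D_2D_1).$$

\begin{quote}
\hd{Exact Triples}
Over each space $\cT$, the maps $\Psi_{\ft}$ form a continuous isomorphism between
the pulled-back line bundles.

\hd{Naturality II}
$\wI_{\phi,\psi}\circ\Psi_{\ft}=\Psi_{\wt\ft}\circ(\wI_{\phi',\psi'}\otimes\wI_{\phi'',\psi''})$
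for every quasi-isomorphism $\ft\to\wt\ft$.

\hd{Normalization II}
If $D'$ and $D''$ are surjective, $x\in\la(\ka(D'))$, and $u\in\La^{\ind D''}\ka(D)$, then
$\Psi_{\ft}\big((x\otimes1^*)\otimes(\fJ u\otimes1^*)\big)=(\fI x\w u)\otimes1^*$.

\hd{Normalization III}
If $D'$ is invertible, then
$\Psi_{\ft}((1\otimes1^*)\otimes\sigma'')=\wI_{\fJ_X,\fJ_Y}^{-1}(\sigma'')$.
If $D''$ is invertible, then
$\Psi_{\ft}(\sigma'\otimes(1\otimes1^*))=\wI_{\fI_X,\fI_Y}(\sigma')$.

\hd{Direct Sums I}
$\wI_{\tau_X,\tau_Y}\circ\wS=\wS\circ R$ on $\la(D')\otimes\la(D'')$,
where $\tau_X$ and $\tau_Y$ swap the summands of $X'\oplus X''$ and $Y'\oplus Y''$.

\hd{Direct Sums II}
$\wS\circ(\wS\otimes\id)=\wS\circ(\id\otimes\wS)$ on $\la(D')\otimes\la(D'')\otimes\la(D''')$.

\hd{Compositions I}
$\wC\circ(\wC\otimes\id)=\wC\circ(\id\otimes\wC)$ on $\la(D_1)\otimes\la(D_2)\otimes\la(D_3)$.

\hd{Compositions II}
For composable triples $\ft_1$ and $\ft_2$,
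$$\wC\circ(\Psi_{\ft_1}\otimes\Psi_{\ft_2})
=\Psi_{\ft_2\ft_1}\circ(\wC\otimes\wC)\circ(\id\otimes R\otimes\id)$$
on $\la(D_1')\otimes\la(D_1'')\otimes\la(D_2')\otimes\la(D_2'')$.

\hd{Complex Exact Triples}
If all seven maps of $\ft$ are $\C$-linear, $\Psi_{\ft}$ respects the complex orientations.
\end{quote}

\begin{mythm}[{\cite[Theorem~1]{Z}}]\label{main_thm}
The sets ${\det}_{X,Y}$, for all pairs of Banach spaces, can be topologized as line bundles
over $\cF(X,Y)$, and isomorphisms $\Psi_{\ft}$ can be chosen for all exact triples,
so that every property in this subsection holds.
\end{mythm}

\section{Conceptual considerations and comparison of conventions}
\label{concept_sec}

If $D$ is an automorphism of~$\R^n$, the degree~$0$ solutions of~\eqref{proj_e} are
the multiples of the map $D^{-1}\colon\La\R^n\to\La\R^n$.
By Jacobi's formula, the entries of $(\det D)D^{-1}$ on each exterior power are signed minors of~$D$.
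This solution therefore extends continuously to singular~$D$.
It never vanishes, being the identity on~$\La^n\R^n$.
For instance, if $D$ is multiplication by $t$ on the line $\R e$, it is
$$F_t(1)=t,\qquad F_t(e)=e.$$
Under Lemma~\ref{line_lmm} below, $F_t$ corresponds to $t\,(1\otimes1^*)$ for $t\neq0$ and
to $e\otimes e^*$ for $t=0$.
The jump in the kernel merely changes the lowest degree in which $F_t$ is nonzero.

There are infinitely many systems as in Theorem~\ref{main_thm}, by \cite[Theorem~2]{Z}.
The one we obtain is the system constructed in~\cite{Z}.
Indeed, formula~\eqref{formula_e} below, which we derive, is the definition \cite[(4.10)]{Z}.
The topologies then agree as well.
For a linear map $\Theta\colon\R^N\to Y$, let $D_\Theta(x,u)=Dx+\Theta u$.
Over the open set where $D_\Theta$ is onto, the triple with columns $D$, $D_\Theta$, and
$\R^N\to0$ identifies ${\det}_{X,Y}$ with the top exterior power of
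the bundle of kernels of~$D_\Theta$, and these open sets cover $\cF(X,Y)$.

\section{Linear algebra}
\label{alg_sec}

In this section, complements and bases are algebraic, and the norms play no role.

\subsection{Gysin maps}

\begin{dfn}
A \textsf{Gysin map} for a Fredholm operator $D\colon X\to Y$ is a linear map
$F\colon\La Y\to\La X$ of degree $\ind D$ that satisfies~\eqref{proj_e}.
The space of these maps is denoted by~$\cL(D)$.
\end{dfn}

\begin{lmm}\label{line_lmm}
Let $c=\fd(\fc(D))$.
The restriction of a Gysin map to $\La^cY$ descends to a homomorphism
$\la(\fc(D))\to\la(\ka(D))$, and this gives an isomorphism $\cL(D)\to\la(D)$.
\end{lmm}

\begin{proof}
Let $k=\fd(\ka(D))$ and let $x$ generate $\la(\ka(D))$.
Choose complements $X=\ka(D)\oplus\dot X$ and $Y=V\oplus\im D$. The map
$$\La V\otimes\La\dot X\lra\La Y,\qquad v\otimes\xi\longmapsto v\w D\xi,$$
is bijective.
So a linear map $f\colon\La V\to\La X$ has exactly one extension $F$ that satisfies~\eqref{proj_e}
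for all $\xi\in\La\dot X$, namely $F(v\w D\xi)=f(v)\w\xi$.
This extension satisfies~\eqref{proj_e} for all~$\xi$ if and only if
$f(v)\w u=0$ for all $v\in\La V$ and $u\in\ka(D)$.
Expanding in a basis of $X$ that contains a basis of $\ka(D)$, we see that this means
$f(\La V)\subset x\w\La X$.

The ideal $x\w\La X$ is zero in degrees below $k$ and is $\R x$ in degree~$k$.
Hence the admissible maps $f$ of degree $k-c$ are those that vanish in degrees below~$c$ and
send $\La^cV$ into~$\R x$.
The corresponding $F$ vanishes in degrees below~$c$.
By~\eqref{proj_e}, it also vanishes on $\La^{c-1}Y\w\im D$,
which is the kernel of $\La^cY\to\la(\fc(D))$.
Since $\La^cV\to\la(\fc(D))$ is an isomorphism, the lemma follows.
\end{proof}

From now on we identify $\la(D)$ with $\cL(D)$.
Thus $x\otimes y^*$ is the unique Gysin map that sends the lifts of $y$ to~$x$.
If $D$ is invertible, $1\otimes1^*$ is the map $D^{-1}\colon\La Y\to\La X$.
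If $\phi$ and $\psi$ are isomorphisms, $\phi F\psi^{-1}$ is a Gysin map for $\psi D\phi^{-1}$,
and so
\begin{equation}\label{conj_e}
\wI_{\phi,\psi}(F)=\phi F\psi^{-1}.
\end{equation}
By~\eqref{proj_e} and the additivity of the index,
$$F_1\in\cL(D_1),~F_2\in\cL(D_2)\qquad\Longrightarrow\qquad F_1F_2\in\cL(D_2D_1).$$

The algebra $\La(Y'\oplus Y'')$ is the graded tensor product of $\La Y'$ and $\La Y''$.
For $F'\in\cL(D')$ and $F''\in\cL(D'')$, define
$F'\bt F''\colon\La(Y'\oplus Y'')\to\La(X'\oplus X'')$ by the Koszul rule
\begin{equation}\label{box_e}
(F'\bt F'')(\om'\w\om'')=(-1)^{|F''||\om'|}F'(\om')\w F''(\om''),
\qquad\om'\in\La Y',~\om''\in\La Y''.
\end{equation}
This is a Gysin map for $D'\oplus D''$.
Indeed, it suffices to test~\eqref{proj_e} on vectors $\xi$ in $X''$ and in~$X'$.
The first case is immediate.
In the second, the signs from moving $D'\xi$ past $\om''$ and $\xi$ past $F''(\om'')$
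cancel the extra factor $(-1)^{|F''|}$ in~\eqref{box_e}.
Since $F'\bt F''\neq0$ when $F',F''\neq0$, Lemma~\ref{line_lmm} shows that
\begin{equation}\label{boxiso_e}
\bt\colon\cL(D')\otimes\cL(D'')\lra\cL(D'\oplus D'')
\end{equation}
is an isomorphism.
The identification~\eqref{addid_e} sends $F\bt\id$ to~$F$.
As for any graded maps, evaluating on products gives
\begin{align}
(F'\bt F'')\bt F'''&=F'\bt(F''\bt F'''),\label{assoc_e}\\
\tau_X(F'\bt F'')\tau_Y^{-1}&=(-1)^{|F'||F''|}\,F''\bt F',\label{sym_e}\\
(F_1'\bt F_1'')(F_2'\bt F_2'')&=(-1)^{|F_1''||F_2'|}\,F_1'F_2'\bt F_1''F_2''.\label{inter_e}
\end{align}

\subsection{Exact triples of Fredholm operators}

Fix a triple $\ft$ as in~\eqref{triple_e}.
Let $I_X^p\subset\La X$ be the $p$-th power of the ideal generated by $\fI(X')$,
with $I_X^p=\La X$ for $p\le0$.
Note that $I_X^p\cap\La^nX=0$ for $p>n$.
A basis of $X$ containing a basis of $\fI(X')$ shows that
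\begin{equation}\label{gralg_e}
I_X^p/I_X^{p+1}\lra\La^pX'\w\La X''\subset\La(X'\oplus X''),\qquad
\fI\xi'\w\xi\longmapsto\xi'\w\fJ\xi \quad(\xi'\in\La^pX',~\xi\in\La X),
\end{equation}
is a well-defined isomorphism.
We say that the elements of its target have \textsf{weight}~$p$.
The maps~\eqref{gralg_e} identify the associated graded algebra of $\La X$ with $\La(X'\oplus X'')$.
We use the same notation for~$Y$.
The homomorphism $D$ sends $I_X^p$ into $I_Y^p$ and induces $D'\oplus D''$ on
the associated graded algebras.

\begin{prp}[Leading terms]\label{gr_prp}
Every $F\in\cL(D)$ sends $I_Y^p$ into $I_X^{p+\ind D'}$ for all~$p$.
The induced map $\gr F\colon\La(Y'\oplus Y'')\to\La(X'\oplus X'')$ is a Gysin map for
$D'\oplus D''$, and
$$\gr\colon\cL(D)\lra\cL(D'\oplus D'')$$
is an isomorphism.
\end{prp}

\begin{proof}
Let $F\neq0$ and $N=\fd(\fc(D'\oplus D''))$.
We first show that $F(I_Y^p)\subset I_X^{p-N}$ for all~$p$.
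Choose complements $V'$ of $\im D'$ and $V''$ of $\im D''$.
The weight~$p$ part of $\La(Y'\oplus Y'')$ is spanned by products $\om\w(D'\oplus D'')\xi$, where
$\om\in\La(V'\oplus V'')$ and $\xi$ are homogeneous in degree and weight,
and their weights add up to~$p$.
The weight of $\om$ is at most~$N$.
Lifting the factors, we find that $I_Y^p\cap\La^nY$ is spanned, modulo $I_Y^{p+1}\cap\La^nY$,
by products $\om\w D\xi$ with $\xi\in I_X^{p-N}$.
By~\eqref{proj_e}, $F$ sends these into $I_X^{p-N}$.
The claim follows by downward induction on~$p$, for each~$n$.

Since $F\neq0$, there is thus a largest $s\in\Z$ such that $F(I_Y^p)\subset I_X^{p+s}$ for all~$p$.
The maps $I_Y^p/I_Y^{p+1}\to I_X^{p+s}/I_X^{p+s+1}$ induced by $F$ are not all zero,
by the maximality of~$s$.
Together they form a map which satisfies~\eqref{proj_e} for $D'\oplus D''$
and has degree $\ind D=\ind(D'\oplus D'')$.
By~\eqref{boxiso_e}, this map is of the form $F'\bt F''$, and so it raises weights by $\ind D'$.
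Therefore $s=\ind D'$ and $\gr F\neq0$.
A nonzero linear map between lines is an isomorphism.
\end{proof}

We define the isomorphism $\Psi_{\ft}\colon\la(D')\otimes\la(D'')\to\la(D)$ by
\begin{equation}\label{Psi_e}
\gr\Psi_{\ft}(F'\otimes F'')=F'\bt F''.
\end{equation}

\begin{crl}\label{sum_crl}
The Direct Sums I,II properties hold.
\end{crl}

\begin{proof}
For a direct sum triple, $\gr(F'\bt F'')=F'\bt F''$. Thus $\wS=\bt$, and
the claims are \eqref{assoc_e} and, in view of~\eqref{conj_e}, \eqref{sym_e}.
\end{proof}

We next express $\Psi_{\ft}$ in terms of the exact sequence of the Snake Lemma,
\begin{equation}\label{snake_e}
0\lra\ka(D')\stackrel{\fI}{\lra}\ka(D)\stackrel{\fJ}{\lra}\ka(D'')\stackrel{\delta}{\lra}
\fc(D')\stackrel{\fI}{\lra}\fc(D)\stackrel{\fJ}{\lra}\fc(D'')\lra0 .
\end{equation}
In each of its first five spaces, choose a complement to the image of the incoming arrow and
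take the wedge product of a basis of this complement.
Call the results $x,u,v,w,y$, in this order.
By exactness, $x$, $\fI x\w u$, $\fJ u\w v$, $\delta v\w w$, $\fI w\w y$, and $\fJ y$
generate the top exterior powers of the six spaces.

\begin{lmm}\label{formula_lmm}
With $\epsilon=(\ind D'')\,\fd(\fc(D'))+\fd(\fc(D))\,\fd(\im\delta)$,
\begin{equation}\label{formula_e}
\Psi_{\ft}\Big(\big(x\otimes(\delta v\w w)^*\big)\otimes\big((\fJ u\w v)\otimes(\fJ y)^*\big)\Big)
=(-1)^{\epsilon}\,(\fI x\w u)\otimes(\fI w\w y)^*.
\end{equation}
\end{lmm}

\begin{proof}
Write the left side as $F=\Psi_{\ft}(F'\otimes F'')$ and let $c=\fd(\fc(D))$.
Lift the factors of $w$ to $Y'$ and those of $y$ to~$Y$, keeping the names.
Lift the factors of $v$ to~$X$ to obtain~$\wt v$.
By the definition of~$\delta$, $D\wt v=\fI v'$ for a lift $v'\in\La Y'$ of $\delta v$.
By Lemma~\ref{line_lmm}, $F(\fI w\w y)=r\,\fI x\w u$ for some $r\in\R$.
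Moving $D\wt v$ to the right and applying~\eqref{proj_e}, we obtain
$$F\big(\fI(v'\w w)\w y\big)=(-1)^{c|v|}\,r\;\fI x\w u\w\wt v .$$
Passing to leading terms gives
$(F'\bt F'')\big((v'\w w)\w\fJ y\big)=(-1)^{c|v|}r\;x\w(\fJ u\w v)$.
By~\eqref{box_e}, the left side equals $(-1)^{(\ind D'')\fd(\fc(D'))}x\w(\fJ u\w v)$.
Hence $r=(-1)^\epsilon$.
\end{proof}

\begin{crl}\label{formula_crl}
The Naturality II, Normalization II,III, and Complex Exact Triples properties hold.
\end{crl}

\begin{proof}
Formula~\eqref{formula_e} involves only the sequence~\eqref{snake_e}, and
a quasi-isomorphism of triples induces an isomorphism of these sequences.
This gives Naturality~II.
If $D'$ and $D''$ are onto, we can take $v=w=y=1$.
If $D'$ is invertible, we can take $x=v=w=1$, and if $D''$ is invertible, $u=v=y=1$.
In each case $\epsilon=0$ and \eqref{formula_e} is the required normalization.
For a $\C$-linear triple, choose complex complements and bases of the form
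$e_1,ie_1,e_2,ie_2,\ldots$\,.
All six generators are then positive, and $\epsilon$ is even.
\end{proof}

\subsection{Compositions of Fredholm operators}

Let $\ft_1$ and $\ft_2$ be composable triples.
Passing to associated graded maps respects composition: $\gr(F_1F_2)=(\gr F_1)(\gr F_2)$.
Since $\gr$ is injective, \eqref{Psi_e} and~\eqref{inter_e} give
\begin{equation}\label{mult_e}
\Psi_{\ft_1}(F_1'\otimes F_1'')\circ\Psi_{\ft_2}(F_2'\otimes F_2'')
=(-1)^{|F_1''||F_2'|}\,\Psi_{\ft_2\ft_1}\big(F_1'F_2'\otimes F_1''F_2''\big).
\end{equation}

\begin{prp}\label{comp_prp}
For all $F_1\in\cL(D_1)$ and $F_2\in\cL(D_2)$, we have $\wC(F_1\otimes F_2)=F_1F_2$.
Consequently, the Compositions~I,II properties hold.
\end{prp}

\begin{proof}
The composition triple~\eqref{comptriple_e} is $\ft_2\ft_1$, where $\ft_1$ and $\ft_2$ are
the upper and lower halves of
$$\xymatrix@C=38pt{
0\ar[r]&X_1\ar[r]^-{\fI_X}\ar[d]^{D_1}&X_1\oplus X_2\ar[r]^-{\fJ_X}\ar[d]^{D_1\oplus\id}&
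X_2\ar[r]\ar[d]^{\id}&0\\
0\ar[r]&X_2\ar[r]^-{\fI}\ar[d]^{\id}&X_2\oplus X_2\ar[r]^-{\fJ}\ar[d]^{D_2\oplus\id}&
X_2\ar[r]\ar[d]^{D_2}&0\\
0\ar[r]&X_2\ar[r]^-{\fI_Y}&X_3\oplus X_2\ar[r]^-{\fJ_Y}&X_3\ar[r]&0}$$
with $\fI(x)=(x,x)$ and $\fJ(x,x')=x-x'$.
The pair $(\fI_X,\fI)$ is a right inverse of the projection $D_1\oplus\id\to D_1$, and
$(\fJ,\fJ_Y)$ is a left inverse of the inclusion $D_2\to D_2\oplus\id$.
Both therefore induce the identification~\eqref{addid_e}.
By Normalization~III,
$$\Psi_{\ft_1}(F_1\otimes\id)=F_1\bt\id,\qquad\Psi_{\ft_2}(\id\otimes F_2)=F_2\bt\id.$$
Now \eqref{mult_e} gives $\Psi_{\ft_2\ft_1}(F_1\otimes F_2)=F_1F_2\bt\id$, which is the first claim.
Compositions~I is then the identity $(F_1F_2)F_3=F_1(F_2F_3)$, and
Compositions~II is~\eqref{mult_e}.
\end{proof}

\section{Topology}
\label{topol_sec}

\subsection{Minors and local triviality}

Let $X^*$ be the space of bounded functionals on~$X$.
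A tuple $a\in(X^*)^m$ defines a functional on $\La X$ by
$\langle a,x_1\w\ldots\w x_m\rangle=\det(a_i(x_j))$ in degree~$m$ and by zero in other degrees.
For $y\in Y^n$, the corresponding \textsf{minor} of a Gysin map is
$$F[a|y]=\big\langle a,F(y_1\w\ldots\w y_n)\big\rangle\in\R.$$
We give ${\det}_{X,Y}$ the coarsest topology in which the projection to $\cF(X,Y)$ and
all functions $F\mapsto F[a|y]$ are continuous.

Call $(a,y)$ \textsf{adapted to}~$D$ if $a$ restricts to a basis of $\ka(D)^*$ and
$y$ projects to a basis of~$\fc(D)$.
Such pairs exist by the Hahn--Banach Theorem.
By Lemma~\ref{line_lmm}, the minor of an adapted pair is a nonzero linear function on~$\la(D)$.

\begin{prp}\label{bundle_prp}
With this topology, ${\det}_{X,Y}$ is a line bundle over $\cF(X,Y)$, and
$F[a|y]$ is jointly continuous in $(F,a,y)$.
The Naturality~I, Normalization~I, and Complex Orientations properties hold.
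\end{prp}

\begin{proof}
Fix $D_0\in\cF(X,Y)$, a bounded projection $P$ of $X$ onto $K=\ka(D_0)$,
and a complement $V$ of $\im D_0$. Define
$$G_D\colon V\oplus X\lra K\oplus Y,\qquad G_D(v,x)=(Px,\,v+Dx).$$
Since $G_{D_0}$ is bijective, $G_D^{-1}$ exists and is norm-continuous in $D$ on
an open neighborhood $U$ of~$D_0$.
We have $D=\pi G_D\iota$, where $\iota\colon X\to V\oplus X$ is the inclusion and
$\pi\colon K\oplus Y\to Y$ is the projection.
In particular, the index is constant on~$U$.

Let $e=e_1\w\ldots\w e_k$ and $f=f_1\w\ldots\w f_c$ be the products of bases of $K$ and~$V$.
The Gysin map $E_\pi=e\otimes1^*$ for $\pi$ is $\om\mapsto e\w\om$.
The Gysin map $E_\iota=1\otimes f^*$ for $\iota$ sends $f\w\xi$ to $\xi$ for $\xi\in\La X$,
and vanishes on $\La^jV\w\La X$ for $j<c$.
For $D\in U$, put
$$s(D)=E_\iota\,G_D^{-1}\,E_\pi\in\cL(D).$$
This is nonzero, because composition of Gysin maps is the isomorphism $\wC$
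by Proposition~\ref{comp_prp}.
Let $b$ be the basis of $V^*$ dual to $f_1,\ldots,f_c$, and
extend $b$ and $a$ by zero to $V\oplus X$.
Then $\langle a,E_\iota(\cdot)\rangle=\langle(b,a),\cdot\,\rangle$, and so
$$s(D)[a|y]=\big\langle(b,a),\,G_D^{-1}e_1\w\ldots\w G_D^{-1}e_k\w
G_D^{-1}y_1\w\ldots\w G_D^{-1}y_n\big\rangle.$$
This is identically zero unless $c+m=k+n$, and is otherwise the determinant of
a finite matrix whose entries are jointly continuous in $(D,a,y)$.
Hence the bijection
$$U\times\R\lra{\det}_{X,Y}\big|_U,\qquad(D,r)\longmapsto r\,s(D),$$
is continuous.
Its inverse is continuous as well: near any $D_1\in U$, it is given by
$r=F[a|y]/s(D)[a|y]$ with $(a,y)$ adapted to~$D_1$.
This proves the first two claims.

Naturality~I holds because $\wI_{\phi,\psi}(F)[a|y]=F[a\phi\,|\,\psi^{-1}y]$ by~\eqref{conj_e}.

If $D_0$ is onto, then $V=0$ and the vectors $G_D^{-1}e_i$ form a continuous frame of
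the bundle of kernels over~$U$.
Their wedge product is $s(D)(1)$. This gives Normalization~I.

If $D_0$ is $\C$-linear, choose $P$ to be $\C$-linear, $V$ to be complex, and
$e$ and $f$ to be positive.
For $\C$-linear $D\in U$, the operators $\iota$, $G_D$, and $\pi$ are $\C$-linear, and
the elements $E_\iota$, $G_D^{-1}$, and $E_\pi$ of their determinant lines are positive.
By the Complex Exact Triples property, $\wC$ respects complex orientations.
So $s(D)$ is positive for all such~$D$, which gives the Complex Orientations property.
\end{proof}

\subsection{Continuity of the exact triple maps}

\begin{prp}\label{cont_prp}
The Exact Triples property holds.
\end{prp}

\begin{proof}
Let $F=\Psi_{\ft}(F'\otimes F'')$.
Take tuples $a$ in $X^*$, $a''$ in $X''^*$, $y'$ in~$Y'$, and $y$ in~$Y$.
Suppose that the lengths $m$ of $a$ and $n$ of $y'$ satisfy $m=n+\ind D'$.
Since $\fJ_X\fI_X=0$, the functional $\langle(a,a''\fJ_X),\cdot\,\rangle$ vanishes on $I_X^{m+1}$.
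On $I_X^m$, it is the determinant of a block triangular matrix:
$$\big\langle(a,a''\fJ_X),\,\fI_X\xi'\w\xi\big\rangle
=\langle a\fI_X,\xi'\rangle\,\langle a'',\fJ_X\xi\rangle
\qquad\forall~\xi'\in\La^mX',~\xi\in\La X.$$
Thus \eqref{Psi_e} and~\eqref{box_e} give
\begin{equation}\label{factor_e}
F\big[a,\,a''\fJ_X\,\big|\,\fI_Yy',\,y\big]
=(-1)^{n\ind D''}\;F'[a\fI_X\,|\,y']\;F''[a''\,|\,\fJ_Yy].
\end{equation}

Fix $\ft_0\in\cT$.
Since $\fI_X$ is injective and $\fJ_Y$ is surjective, we can choose the four tuples so that,
at~$\ft_0$, the pair $(a\fI_X,y')$ is adapted to $D'$ and $(a'',\fJ_Yy)$ is adapted to~$D''$.
The indices are locally constant, so \eqref{factor_e} holds for these tuples for all $\ft$ near~$\ft_0$.
Let $s',s,s''$ be continuous nonvanishing local sections of the three determinant line bundles,
and write
$$\Psi_{\ft}\big(s'(D')\otimes s''(D'')\big)=r(\ft)\,s(D).$$
By~\eqref{factor_e},
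$$r(\ft)\;s(D)\big[a,\,a''\fJ_X\,\big|\,\fI_Yy',\,y\big]
=(-1)^{n\ind D''}\;s'(D')[a\fI_X\,|\,y']\;s''(D'')[a''\,|\,\fJ_Yy].$$
All three minors are continuous in~$\ft$ by Proposition~\ref{bundle_prp}.
The right side is nonzero at~$\ft_0$, and hence so is the minor on the left.
Therefore $r$ is continuous near~$\ft_0$.
\end{proof}

Corollaries~\ref{sum_crl} and~\ref{formula_crl} and
Propositions~\ref{comp_prp}, \ref{bundle_prp}, and~\ref{cont_prp} together establish
every property in Subsection~\ref{prop_subs}.
This completes the proof of Theorem~\ref{main_thm}.

\end{document}
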